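\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Td}{\operatorname{Td}}

\title{Smooth fibers of symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

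\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Let $Y$ be a smooth complex variety with a symplectic form, and let
$\pi:Y \to X$ be a projective birational map onto a normal variety.
Maps of this kind are known as {\em symplectic resolutions}. They
include the Springer resolutions, the Hilbert--Chow map for the plane,
and all birational contractions of projective hyperk\"ahler manifolds.
Their fibers are usually singular, and already in dimension $1$ there
are infinitely many of them, namely, the trees of rational curves of
types $A$, $D$ and $E$. Which {\em smooth} varieties can occur as
fibers?

The answer is known in two situations. The first is when $\pi$
contracts nothing but the given fiber $F$. Then $F$ is a projective
space, and $Y$ looks like $T^*F$ near $F$; see \cite{HY}, \cite{CMS},
\cite{AV}, and \cite{WW}, \cite{LL} for stronger results in which
smoothness is not assumed. The second is when $Y$ is the cotangent
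bundle $T^*F$ to begin with. Then the tangent bundle of $F$ is nef and
big, and a long-standing conjecture (see \cite[Conjecture 1.3]{K3})
predicted that $F$ is a flag variety $G/P$. This is now a consequence
of the proof of the Campana--Peternell conjecture by T.~Jiang and
J.~Li \cite{JL}.

A general smooth fiber belongs to neither case. Its tangent bundle
need not be nef. Worse, it need not be Lagrangian, even after one
removes from $Y$ all the smooth factors, so that the dimension of $F$
gives no obvious bound on the dimension of the singularity. The
general theory tells us that $F$ is isotropic, and that its rational
cohomology consists of classes of type $(p,p)$ \cite{K2}. It does not
say whether $F$ is rational, or whether its integral cohomology is
torsion-free, as is the case for Springer fibers \cite{DLP}. Nor does
it say how many such varieties there are.

\medskip

Our main result, Theorem~\ref{main}, says that {\em in each dimension
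$d$, only finitely many smooth varieties occur as fibers of symplectic
resolutions}. No restriction is imposed on the dimension of $Y$. In
fact, up to a smooth factor there are only finitely many
possibilities for the resolution itself near the fiber. The principal
step is a converse to semismallness: a smooth fiber of dimension $d$
can only lie over a stratum of codimension at most $16d^2$.

We also describe the structure of these varieties. By
Theorem~\ref{cells}, every smooth fiber is a disjoint union of vector
bundles over flag varieties. In particular, it is rational and paved
by affine spaces. Finally, Theorem~\ref{surfaces} gives the complete
list for $d=2$.

\medskip

\noindent
The paper is organized as follows.
\begin{itemize}
\item In Section 1 we give the definitions, state the results, and
quote two recent theorems on which they depend.

\item Section 2 is a short discussion of examples.

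\item Section 3 is analytic. By a theorem of Y.~Odaka \cite{O}, the
variety $X$ is locally a hyperk\"ahler cone; we show that the
functions on this cone have integer degrees, and we bound their
number. Only the statement of Proposition~\ref{count} is used later.

\item In Section 4 we replace $\pi$ with a resolution equipped with a
$\C^*$-action.

\item In Section 5 we show that for a smooth fiber, all the weights of
this action lie between $-1$ and $3$, and we deduce
Theorem~\ref{cells}.

\item In Section 6 we conclude that the Hilbert series of the cone has
few poles. Together with Markov's inequality for polynomials, this
gives Theorem~\ref{main}.

\item Section 7 deals with fibers of dimension $2$.
\end{itemize}

Let us also say what is not done here. We do not list the smooth
fibers of dimension $d \geq 3$, and our bound on the codimension is
probably far from optimal. The largest codimension that we know to
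occur is $3d-1$.

\section{Preliminaries}

All varieties are defined over $\C$.

\begin{defn}
A {\em symplectic resolution} is a projective birational morphism
$\pi:Y \to X$, where $X$ is normal, and $Y$ is smooth and carries an
algebraic symplectic form. The {\em fiber} of $\pi$ over a point
$x \in X$ is the set $\pi^{-1}(x)$ with the reduced scheme structure.
\end{defn}

The variety $X$ is then a symplectic variety in the sense of
\cite{Be}, so that it is Gorenstein and has rational singularities.
By \cite[Theorem 2.3]{K2}, the iterated singular loci stratify $X$,
and the connected strata are the symplectic leaves. We will denote by
$c(x)$ the codimension of the leaf through $x$. The map $\pi$ is
semismall, that is, $2\dim\pi^{-1}(x) \leq c(x)$.

Our first result goes in the opposite direction.

\begin{theorem}\label{main}
Fix an integer $d \geq 1$.
\begin{enumerate}
\item If the fiber $F$ of a symplectic resolution $\pi:Y \to X$ over a
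point $x$ is smooth of dimension $d$, then $c(x) \leq 16d^2-d$.
\item There is a finite list of symplectic resolutions
$\pi_i:Y_i \to X_i$ with marked points $o_i \in X_i$, depending only
on $d$, with the following property. For every $\pi$ and $x$ as in
{\normalfont(i)}, the formal completion of $\pi$ over $x$ is
isomorphic to the completion of
$\C^{2k} \times Y_i \to \C^{2k} \times X_i$ over $(0,o_i)$, for some
$i$ and $k$.
\end{enumerate}
In particular, there are only finitely many isomorphism classes of
smooth fibers of dimension $d$.
\end{theorem}

The second result describes the fibers themselves. By a {\em flag
variety} we mean a projective homogeneous space of a connected
semisimple group, possibly a point.

\begin{theorem}\label{cells}
Every smooth fiber $F$ of a symplectic resolution admits a
$\C^*$-action, possibly trivial, whose tangent weights are $0$ and
$\pm 1$, and whose fixed components are flag varieties. Consequently,
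$F$ is rational and paved by affine spaces, the groups
$H^{2p+1}(F,\Z)$ vanish, and the groups $H^{2p}(F,\Z)$ are
torsion-free and generated by algebraic cycles.
\end{theorem}

For surfaces, the method gives an explicit answer.

\begin{theorem}\label{surfaces}
The smooth fibers of dimension $2$ are $\PP^2$, $\PP^1 \times \PP^1$
and the Hirzebruch surface $\FF_1$. For each such fiber we have
$c(x)=4$.
\end{theorem}

All three proofs start from the following theorem of Odaka, which
completes earlier work of Namikawa--Odaka \cite{NO} and Xu--Zhuang.
We collect in one statement Corollary 1.3, Theorem 1.1 and Lemma 2.1
of \cite{O}, and the polynomial bound on the metric from
\cite[\S 2.3]{O}.

\begin{theorem}[\cite{O}]\label{odaka}
Let $x$ be a point of a symplectic variety $X$ of dimension $2n>0$.
The analytic germ $(X,x)$ is isomorphic to the germ of an affine
symplectic variety $C=\Spec A$ at a point $o$, with the following
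properties. Put $U=C_{\mathrm{reg}} \setminus \{o\}$, and let
$f_1,\dots,f_l$ generate the ideal of $C \setminus U$.
\begin{enumerate}
\item The algebra $A$ is graded by non-negative real numbers,
$A_0=\C$, and $o$ is the vertex. The symplectic form $\Omega$ of $C$
has degree $2$.
\item The manifold $U$ has a hyperk\"ahler cone metric with radius $r$
and complex structures $I,J,K$, where $I$ is the given one. The flows
of $r\partial_r$ and $I(r\partial_r)$ multiply a function of degree
$a$ by $e^{at}$ and $e^{iat}$.
\item The K\"ahler potential $r^2/2$ extends to a locally bounded
plurisubharmonic function on $C$. Every annulus
$\{0<a \leq r \leq b\} \subset U$ is relatively compact in
$C \setminus \{o\}$.
\item For $f \in A$, the norm $|df|$ is bounded on every annulus by a
constant times a negative power of $\sum |f_i|^2$.
\item A regular $p$-form of degree $p$ on $U$ is parallel.
\end{enumerate}
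\end{theorem}

The other external result is needed for Theorem~\ref{cells}, but not
for Theorem~\ref{main}.

\begin{theorem}[{\cite[Corollary 37.2]{JL}}]\label{cp}
A Fano manifold with nef tangent bundle is a flag variety.
\end{theorem}

\section{Examples}

The following standard examples show what can go wrong. Let
$(V,\omega)$ be a symplectic vector space of dimension $2m+2$, and let
$M$ be a variety of isotropic flags $V_1 \subset \dots \subset V_k$ in
$V$. The Stein factorization of the moment map
$\mu:T^*M \to \mathfrak{sp}(V)$ is a symplectic resolution. Take a
non-zero vector $v \in V$, and consider the nilpotent element
$e=\omega(v,-)v$ of the minimal orbit. Then
$$
F=\mu^{-1}(e)=\{V_1 \subset \dots \subset V_k \mid v \in V_k\}.
$$
This is a bundle of flag varieties over an isotropic Grassmannian of
$v^\perp/v$. Since it is connected, it is a smooth fiber of the
resolution.

If $m=1$ and $M$ is the full flag variety, then
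$F=\PP(\calo \oplus \calo(-1))=\FF_1$, and the leaf has codimension
$4$. Thus even a fiber which is Lagrangian in a transversal slice need
not be homogeneous.

If $M$ is the Grassmannian of isotropic planes, then $F=\PP^{2m-1}$
and $\dim T^*M=8m-2$. The minimal orbit has dimension $2m+2$. Every
larger orbit has dimension at least $4m+2$, and since $\mu$ is
semismall, the fibers over it have dimension at most $2m-2$. The fiber
dimension is constant along a leaf, so that our leaf has dimension
$2m+2$. Its codimension is $6m-4=3\dim F-1$. For $m \geq 2$ this
exceeds $2\dim F$.

\section{The hyperk\"ahler cone}

Keep the notation of Theorem~\ref{odaka}. The goal of this section is
the following.

\begin{prop}\label{count}
The algebra $A$ is graded by integers, and
$$
\dim A_k \leq \binom{k+2n-1}{k}, \qquad k \geq 0.
$$
\end{prop}

The inequality says that $A$ is no larger than a polynomial algebra.
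It has the same form as L.~Ni's estimate \cite{Ni} for manifolds of
non-negative bisectional curvature, but we will derive it from
twistor lines.

Let $\nu=r\partial_r$, so that $\nabla\nu=\mathrm{id}$. The quaternions
$\HH$ act on $TU$, and every $q \in \HH$ gives a vector field $q\nu$
with $\nabla(q\nu)=q$. These fields have the same brackets as the
right-invariant fields $h \mapsto qh$ on the group $\HH^*$. For
imaginary $q$ they are Killing fields which preserve $r$. If $o$ is an
isolated singularity, they obviously integrate to an action of
$\HH^*$ (see \cite[\S 2]{LL}). In general, this was proved in
\cite{NO} under additional assumptions, and conjectured without them.
We only need almost all orbits to exist, and we will check this
directly.

Put $\psi=\log\sum|f_i|^2$, and let $\Delta$ be the divergence of the
gradient, so that $\Delta\psi \geq 0$ on $U$. The next two lemmas
follow the cutoff method of \cite[\S 2]{O}.

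\begin{lemma}\label{energy}
For every annulus $B \subset U$ we have $\int_B \Delta\psi < \infty$
and
$$
\int_{B \cap \{\psi \geq -L\}}|\nabla\psi|^2=o(L), \qquad L \to \infty.
$$
\end{lemma}

\begin{proof}
Pass to a log resolution of the ideal $(f_1,\dots,f_l)$ which is an
isomorphism over $U$. Then $dd^c\psi$ is the sum of a smooth form and
an effective divisor $D$ lying over $C \setminus U$. The K\"ahler form
$\omega$ has a locally bounded potential. Therefore the measure
$\mu=\omega^{2n-1} \wedge dd^c\psi$ is defined and locally finite,
and it is the weak limit of the corresponding measures for any
sequence of plurisubharmonic functions decreasing to $\psi$
\cite[Ch.\ III, \S\S 3--4]{De}. This gives the first claim.

We have $\mu(D)=0$. Indeed, a product of currents with bounded
potentials does not charge proper analytic subsets, which takes care
of the smooth part of $dd^c\psi$. On a component of $D$, the potential
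of $\omega$ is pulled back from $C \setminus U$, which has dimension
at most $2n-2$. Hence $\omega^{2n-1}$ vanishes on this component.

Choose a smooth convex function $\kappa$ which is constant on
$(-\infty,-1]$, equal to the identity on $[2,\infty)$, and satisfies
$\kappa''>0$ on $[0,1]$. The functions $\psi_L=\kappa(\psi+L)-L$
decrease to $\psi$, and
$\Delta\psi_L \geq \kappa''(\psi+L)|\nabla\psi|^2$. Let $\overline{B}$
be the closure of $B$ in the resolution. For every $L_0$ we obtain
$$
\limsup_{L \to \infty}\int_{B \cap \{-L \leq \psi \leq -L+1\}}
|\nabla\psi|^2 \leq \mathrm{const} \cdot
\mu\left(\overline{B} \cap \{\psi \leq -L_0\}\right).
$$
The right-hand side tends to $0$ as $L_0 \to \infty$. It remains to
sum over the shells.
\end{proof}

\begin{lemma}\label{gradient}
The norms $|df_i|$ are bounded on the annulus $\{1 \leq r \leq 2\}$.
\end{lemma}

\begin{proof}
The function $s=\Delta e^\psi$ is a constant multiple of
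$\sum|df_i|^2$. Since the metric is Ricci-flat, the Bochner formula
gives $\Delta\log s \geq 0$ wherever $s>0$. On the annulus
$\{1/2<r<3\}$ put
$$
b=(r-1/2)(3-r), \qquad w=\log(b^2s)+e^\psi.
$$
We have $|\nabla r|=1$ and $\Delta r=(4n-1)/r$, so that
$\Delta w \geq s-\mathrm{const}/b^2$. As $e^\psi$ is bounded, there is
a constant $w_0$ such that $\Delta w>0$ wherever $w>w_0$.

Let $\gamma$ be a smooth convex function of linear growth which
vanishes on $(-\infty,w_0]$ and has positive derivative on
$(w_0,\infty)$. The function $u=\gamma(w)$, extended by $0$, is smooth
and subharmonic on $U$, and $\Delta u>0$ wherever $w>w_0$. By
Theorem~\ref{odaka}~(iv) we have
$u \leq \mathrm{const}\cdot(1+|\psi|)$.

Take a smooth non-decreasing function $\chi$ equal to $0$ on
$(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and let
$\chi_L=\chi(\psi/L)$. The supports of $u$ and $\chi_L$ have compact
intersection. Integrating by parts, we get
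$$
\int \chi_L\Delta u=\int u\,\Delta\chi_L \leq \mathrm{const}
\int\left(\Delta\psi+\frac{1}{L}|\nabla\psi|^2\right),
$$
where the last integral is over the part of the annulus on which
$-2L \leq \psi \leq -L$. By Lemma~\ref{energy} it tends to $0$. Thus
$\Delta u=0$, and $w \leq w_0$ everywhere.
\end{proof}

For $v$ in the plane $\R j+\R k \subset \HH$, denote by $\varphi_v(p)$
the image of $p \in U$ under the time $1$ flow of $v\nu$, whenever it
exists. Let $\delta(p) \in (0,\infty]$ be the radius of the largest
open disc around $v=0$ on which $\varphi_v(p)$ is defined.

Consider also the foliation on $U \times Sp(1)$ spanned by the fields
$(q\nu,qh)$ with $q$ imaginary, and let $\Lambda_p$ be the leaf
through $(p,1)$. It is \'etale over $Sp(1)$ and contains the points
$(\varphi_v(p),e^v)$. In particular, the map
$v \mapsto \varphi_v(p)$ has differential of norm at most $r(p)$.

\begin{lemma}\label{complete}
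For almost all $p$ in the annulus $B=\{1 \leq r \leq 2\}$ we have
$\delta(p)>2$.
\end{lemma}

\begin{proof}
Let $B' \subset B$ be the set where $\delta \leq 2$. Take $p \in B'$,
and let $D_p$ be the open disc of radius $\delta(p)$. There is a point
$v_0$ on its boundary at which $\varphi_{v_0}(p)$ is not defined. The
corresponding trajectory stays in $B$ and leaves every compact subset
of $U$, so that all the $f_i$ tend to $0$ along it. By
Lemma~\ref{gradient}, the function $u(v)=\psi(\varphi_v(p))$ on $D_p$
therefore satisfies
$$
u(v) \leq 2\log|v-v_0|+c_1.
$$
Put $u_L=\max(u,-L)$ and $e_L(p)=\int_{D_p}|\nabla u_L|^2$.

On a small disc around $0$ we have $u \geq -c_2$. Consider a ray from
$v_0$ to this disc, parametrized by the distance $s \leq 4$ from
$v_0$. For large $L$, the function $u_L$ equals $-L$ at
$s_L=e^{-(L+c_1)/2}$, and it is at least $-c_2$ at the end of the ray.
The Cauchy--Schwarz inequality gives
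$$
(L-c_2)^2 \leq \log(4/s_L)\int|\partial_su_L|^2\,s\,ds.
$$
These rays fill a positive angle. Hence
$\liminf e_L(p)/L>0$ for every $p \in B'$.

On the other hand, each map $\varphi_v$ is injective on its domain and
preserves both the volume and the radius. By Fubini's theorem and
Lemma~\ref{energy},
$$
\int_{B'}e_L(p)\,dp \leq \mathrm{const}
\int_{B \cap \{\psi \geq -L\}}|\nabla\psi|^2=o(L).
$$
By Fatou's lemma, $B'$ has measure zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Take $p$ with $\delta(p)>2$. Let $\tau_t$ be the flow of $I\nu$, which
exists for all $t$, and let $D$ be the closed disc $|v| \leq \pi/2$.
Define
$$
\Theta:\R \times D \to \Lambda_p, \qquad
\Theta(t,v)=\left(\tau_t\varphi_v(p),\,e^{it}e^v\right).
$$
The path $\theta \mapsto \Theta(t-\theta,\frac{\pi}{2}e^{i\theta}j)$
lies over the single point $e^{it}j \in Sp(1)$, so it is constant.
Taking $\theta=2\pi$, we see that the maps $\Theta(t-2\pi,v)$ and
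$\Theta(t,v)$ agree at one point. They lift the same map to $Sp(1)$,
and therefore agree everywhere. In particular, $\tau_{2\pi}(p)=p$.
Since this holds on a set of positive measure, all the degrees are
integers, and the grading defines an action of $\C^*$ on $C$.

The sphere $Sp(1)$ is obtained from $\R \times D$ by exactly the two
identifications just checked. Thus $\Theta$ descends to a section of
$\Lambda_p \to Sp(1)$. Extending it by dilations, we obtain a map
$$
\phi:\HH^*=\C^2 \setminus \{0\} \to U, \qquad \phi(1)=p, \quad
d\phi_h(qh)=q\nu.
$$
It is holomorphic and $\C^*$-equivariant for left multiplication on
$\HH$. The curvature of $U$ annihilates the fields $q\nu$. By the
symmetry of the curvature tensor, the bundle $\phi^*TU$ is flat, and
it has a parallel holomorphic frame. Since $\nabla(q\nu)=q$, the group
$\C^*$ acts on this frame with weight $1$.

Equivariant holomorphic maps $\C^2 \setminus \{0\} \to U$ are the
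sections of the fiber bundle
$((\C^2 \setminus \{0\}) \times U)/\C^* \to \PP^1$. We have shown that
the section $\phi$ has normal bundle $\calo(1)^{2n}$; it is a twistor
line in the sense of \cite{HKLR}. By Kodaira's theorem its
deformations are unobstructed, and they are locally parametrized by
their values at two points. Hence, as $\phi'$ runs over the nearby
equivariant maps with $\phi'(1)=p$, the points $\phi'(j)$ fill an open
subset of $U$.

If $f \in A_k$ vanishes at $p$ to order greater than $k$, then
$f \circ \phi'$ is a polynomial of degree $k$ on $\C^2$ with a zero of
order greater than $k$. Thus $f \circ \phi'=0$ for all $\phi'$, and
$f=0$. By homogeneity, $A_k$ therefore embeds into the space of
$k$-jets at $p$ of functions on a hypersurface transversal to the
$\C^*$-orbit. This space has dimension $\binom{k+2n-1}{k}$.
\end{proof}

\section{The conical model}

We now carry the resolution over to the cone and remove the smooth
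factor. The fiber is not yet assumed to be smooth.

\begin{prop}\label{model}
Let $\pi:Y \to X$ be a symplectic resolution of dimension $2n$, let
$x \in X$, and put $c=c(x)$. There exists a symplectic resolution
$Y_0 \to X_0=\Spec R$ of dimension $c$ with the following properties.
\begin{enumerate}
\item The algebra $R$ is graded by non-negative integers, $R_0=\C$ and
$R_1=0$. The $\C^*$-action lifts to $Y_0$, and the symplectic form has
weight $2$.
\item The completion of $\pi$ over $x$ is isomorphic to the completion
of $\C^{2n-c} \times Y_0 \to \C^{2n-c} \times X_0$ over the vertex.
\item The Hilbert series $h(t)=\sum_k \dim R_k\,t^k$ satisfies
$$
0<(1-t)^ch(t) \leq 1, \qquad 0 \leq t<1.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Take the cone $C=\Spec A$ of Theorem~\ref{odaka}, and identify the
completion $\wh{A}$ at $o$ with $\wh{\calo}_{X,x}$. We first construct
an equivariant resolution of $C$. The argument is that of
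\cite[Theorems 1.3 and 1.4]{K1} for quotient singularities; see also
\cite[Appendix]{N1}.

Shrink $X$ to an affine neighborhood of $x$. The symplectic form
identifies $\pi_*T_Y$ with $\pi_*\Omega^1_Y$, which is reflexive by
\cite{GKKP}. Therefore every vector field on $X$ lifts to $Y$. Since
$H^1(Y,\calo_Y)=0$, it lifts further to any line bundle. Let $M$ be
the module of sections of a relatively very ample line bundle. It is
isomorphic to an ideal, and $Y$ is the blow-up of this ideal. The
Euler derivation $\xi$ of $\wh{A}$ is an $\wh{A}$-linear combination
of vector fields on $X$. Thus the completion $\wh{M}$ carries an
operator $\nabla$ such that $\nabla(fm)=\xi(f)m+f\nabla m$.

The real parts of the eigenvalues of $\nabla$ on
$\m^k\wh{M}/\m^{k+1}\wh{M}$ tend to infinity with $k$. Hence $\wh{M}$
is the product of finite-dimensional generalized eigenspaces, and it
is generated by finitely many generalized eigenvectors. Every relation
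between them splits into homogeneous ones. It follows that $\wh{M}$ is
the completion of a graded $A$-module. This module is torsion-free of
rank $1$, so it is isomorphic to a homogeneous ideal. Let $Y_1 \to C$
be the blow-up of this ideal.

By construction, $Y_1 \to C$ is equivariant and has the same
completion as $\pi$. In particular, $Y_1$ is smooth and crepant over
$C$ along the central fiber. Every non-empty closed invariant subset
of $Y_1$ meets this fiber, so both properties hold everywhere. The
form $\Omega$ extends to $Y_1$ because $C$ is a symplectic variety,
and the extension is non-degenerate because the resolution is crepant.

Next, we claim that the Poisson bracket $A_1 \times A_1 \to \C$ is
non-degenerate. Let $0 \neq f \in A_1$. By Theorem~\ref{odaka}~(v),
the forms $df$ and $\Omega$ are parallel, and so is the Hamiltonian
field $H_f$. The Hermitian product with $H_f$ is a parallel
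holomorphic $1$-form $\alpha$. The function $f'=\alpha(\xi)$ satisfies
$df'=\alpha$ and $\xi(f')=f'$. Since $C$ is normal, $f' \in A_1$, and
$H_f(f')=|H_f|^2 \neq 0$.

The fields $H_f$, $f \in A_1$, commute and lower the degree. They
integrate to an action of a vector group which covers the action by
all translations on $A_1^*$. Thus $C=A_1^* \times X_0$, where
$X_0=\Spec R$ is the fiber of $C \to A_1^*$ over $0$. The same fields
exist on $Y_1$, where they are complete by properness. Hence $Y_1$ is
analytically the product of $A_1^*$ and its fiber $Y_0$ over $0$, and
$Y_0 \to X_0$ is a symplectic resolution.

We have $R_1=0$, so that the Poisson structure of $X_0$ vanishes at
the vertex. The leaf through $o$ is therefore $A_1^*$, and
$\dim X_0=c$. This proves (i) and (ii). The Hilbert series of $A$ is
$h(t)(1-t)^{c-2n}$, and by Proposition~\ref{count} it does not exceed
$(1-t)^{-2n}$. This is (iii).
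\end{proof}

\section{The weights}

From now on we replace $\pi$ with its model, and write
$\pi:Y \to X=\Spec R$ for the resolution provided by
Proposition~\ref{model}. Thus $\dim Y=c$. Assume that the fiber $F$
over the vertex is smooth of dimension $d \geq 1$.

For every $y \in Y$, the point $t \cdot y$ has a limit as $t \to 0$.
It has a limit as $t \to \infty$ if and only if $y \in F$. We will use
the results of \cite{BB} on the resulting decompositions without
further comment. All the fixed points lie in $F$. For a fixed
component $Z$, consider the weight decomposition
$$
T_Y|_Z=\bigoplus_{a \in \Z}E_a, \qquad E_0=T_Z.
$$
Since the symplectic form has weight $2$, it identifies $E_{2-a}$ with
$E_a^*$. In particular, $E_2=T_Z^*$, and $E_1$ is a symplectic bundle.
This duality is used in the same way in \cite[\S 6]{K1} and \cite{BF}
for forms of weight $1$, and in \cite[\S 4]{LL}, together with the
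fixed loci of finite subgroups, for isolated singularities.

\begin{lemma}\label{weights}
The weights of $T_F|_Z$ are $0$ and $\pm 1$. We have $E_a=0$ unless
$-1 \leq a \leq 3$.
\end{lemma}

\begin{proof}
A connected group acts trivially on $H^0(F,\Omega^2_F)$, while the
symplectic form has weight $2$. Hence $F$ is isotropic. The points
which tend to $Z$ as $t \to \infty$ lie in $F$, so that $T_F|_Z$
contains $\bigoplus_{a \leq 0}E_a$. It is therefore contained in the
orthogonal of this subbundle, which is $\bigoplus_{a \leq 1}E_a$. Thus
the only positive weight of $T_F$ at any fixed point is $1$.

Suppose that a weight $-m \leq -2$ occurs in $T_F|_Z$. Let
$\mu_m \subset \C^*$ be the subgroup of order $m$. The component of
$F^{\mu_m}$ through $Z$ is smooth and projective, and $\C^*$ acts on
it non-trivially. At one of its fixed points there is a positive
weight. This weight is divisible by $m$, a contradiction. So $E_a=0$
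for $a \leq -2$, and by duality, for $a \geq 4$.
\end{proof}

\begin{lemma}\label{nef}
For every fixed component $Z$, the bundles $T_Z$ and $E_{-1}$ are nef.
\end{lemma}

\begin{proof}
Let $m$ be $2$ or $3$, and let $W$ be the component of $Y^{\mu_m}$
through $Z$. By Lemma~\ref{weights}, the weights of $T_W$ at each of
its fixed points are $0$ and $m$. Hence the attracting set of every
fixed component of $W$ is open in $W$. It follows that $Z$ is the only
one, and that $W$ is the total space of $E_m$.

The subvariety $W \subset Y$ is closed, so it meets $F$ only along the
zero section. Therefore the homogeneous elements of $R$ of positive
degree, restricted to $W$, have no common zeros outside this section.
They are sections of symmetric powers of $E_m^*$, and we conclude that
$E_m^*$ is semiample. But $E_2^*=T_Z$ and $E_3^*=E_{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cells}]
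By \cite[Theorem 2.12]{K2}, we have $H^{p,q}(F)=0$ for $p \neq q$. The
cohomology of a fixed component $Z$ is a direct summand in that of
$F$, up to a Tate twist. Hence $\chi(\calo_Z)=1$. A projective
manifold with nef tangent bundle and $\chi(\calo) \neq 0$ is Fano
\cite[Proposition 3.10]{DPS}. By Lemma~\ref{nef} and
Theorem~\ref{cp}, $Z$ is a flag variety.

By Lemma~\ref{weights}, the attracting set of $Z$ in $F$ is a vector
bundle over $Z$. Its restriction to each Schubert cell is trivial by
the Quillen--Suslin theorem. This gives a paving of $F$ by affine
spaces, and the remaining claims follow.
\end{proof}

\begin{remark}
Suppose that the scheme-theoretic fiber is itself smooth. Its ideal is
generated by functions of degree at least $2$, whose differentials
vanish on $E_1$. Then $E_1 \subset T_F|_Z$ is both symplectic and
isotropic, so that $E_1=0$. The action on $F$ is trivial, and the
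proof of Lemma~\ref{nef} shows that $Y=T^*F$. Thus the phenomena of
Section 2 are due to nilpotents in the fiber.
\end{remark}

\section{The Hilbert series}

Since $H^i(Y,\calo_Y)=0$ for $i>0$, the series $h(t)$ is the
equivariant Euler characteristic of $\calo_Y$. The Lefschetz formula
\cite{Th} reads
\begin{equation}\label{lefschetz}
h(t)=\sum_Z\int_Z \Td(Z)\prod_{a \neq 0}\ \prod_{y}
\frac{1}{1-t^ae^{-y}},
\end{equation}
where $y$ runs over the Chern roots of $E_a$. Put
$$
G(t)=(1-t)^ch(t), \qquad w=\frac{4t}{(1+t)^2}.
$$

\begin{lemma}\label{polynomial}
The function $(1-w/4)^d\,G$ is a polynomial in $w$ of degree at most
$2d$.
\end{lemma}

\begin{proof}
The algebra $R$ is Gorenstein of even dimension $c$, and its canonical
module is generated by the top power of the symplectic form, of degree
$c$. Therefore $h(1/t)=t^ch(t)$, that is, $G(1/t)=G(t)$. This means
that $G$ is a rational function of $w$.

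The function $G$ is regular at $t=0$ and $t=1$. By \eqref{lefschetz}
and Lemma~\ref{weights}, its only possible poles are $t=-1$ and the
primitive cube roots of unity. The term of a component $Z$ has a pole
of order at most
$$
\rk E_2+\dim Z=2\dim Z \leq 2d
$$
at $t=-1$, and of order at most
$$
\rk E_3+\dim Z=\rk E_{-1}+\dim Z \leq d
$$
at the cube roots. Now $w$ has a double pole at $t=-1$, and $w-4$ has
simple zeros at the primitive cube roots. Thus $G$, as a function of
$w$, has poles only at $\infty$ and at $4$, both of order at most $d$.
\end{proof}

We will use Markov's inequality in the following form: if a real
polynomial $P$ of degree $N$ maps $[0,1]$ into $[0,1]$, then
$|P'| \leq N^2$ on $[0,1]$. The idea of bounding a number of variables
by the square of a degree in this way goes back to Nisan and Szegedy
\cite{NS}, who applied it to Boolean functions.

\begin{proof}[Proof of Theorem~\ref{main}]
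Let $P(w)$ be the polynomial of Lemma~\ref{polynomial}. As $t$ runs
over $[0,1]$, so does $w$. By Proposition~\ref{model}~(iii) we have
$0 \leq P \leq 1$ on this interval. Since $R_1=0$, we have
$G=1-ct+O(t^2)$, and therefore
$$
P(w)=1-\frac{c+d}{4}\,w+O(w^2).
$$
Markov's inequality gives $(c+d)/4 \leq (2d)^2$, which is (i).

To prove (ii), we may now fix $c$. We will bound the degrees of the
generators of $R$. The geometric quotient $Q=(Y \setminus F)/\C^*$ is
a variety with quotient singularities, projective and birational over
$\Proj R$. Denote by $\calo(k)$ the sheaf on $Q$ of functions of
degree $k$, and by $\Gamma$ the orbifold branch divisor. The pair
$(Q,\Gamma)$ is klt. Since $Y$ has a volume form of weight $c$, we
have $K_Q+\Gamma \sim_{\Q}\calo(-c)$.

By Lemma~\ref{weights}, $Y^{\mu_m}=Y^{\C^*}$ for $m \geq 4$. Thus the
stabilizers of points of $Y \setminus F$ have order at most $3$, and
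$\calo(6)$ is a line bundle. It is nef and big, because one of its
multiples is the pullback of an ample bundle on $\Proj R$. By
Koll\'ar's theorem \cite{Ko}, if $L$ is a nef line bundle on a
projective klt pair $(Q,\Gamma)$, and $L-K_Q-\Gamma$ is nef and big,
then a power of $L$ depending only on $\dim Q$ is globally generated.
Hence $\calo(N)$ is globally generated for some $N>0$ which depends
only on $c$.

Since $X$ is normal, $H^0(Q,\calo(N))=R_N$. We conclude that $R$ has a
system of parameters which consists of $c$ elements of degree $N$.
Being Cohen--Macaulay, $R$ is free over the subalgebra that they
generate. The degrees of a basis are read off from the polynomial
$(1-t^N)^ch(t)$, which has degree $cN-c$. Therefore $R$ is generated
in degrees at most $cN$.

By Namikawa's theorem \cite{N2}, there are only finitely many conical
symplectic varieties of given dimension whose coordinate rings are
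generated in degrees below a given bound. Each of them has only
finitely many projective crepant resolutions, by the finiteness of
relative minimal models \cite{BCHM}. In view of
Proposition~\ref{model}~(ii), this proves the theorem.
\end{proof}

\section{The case of dimension $2$}

In small dimensions, two coefficients of \eqref{lefschetz} are enough
to determine the fiber. The leading term at $t=1$ gives
\begin{equation}\label{volume}
0<G(1)=\sum_Z\int_Z\ \prod_{a \neq 0}\ \prod_y\frac{1}{a+y}.
\end{equation}
At $t=0$, the term of $Z$ vanishes to order at least $\rk E_{-1}$.
There is exactly one component with $E_{-1}=0$, the {\em source}
$Z_-$. Taking the coefficient of $t$ and using $R_1=0$, we get
\begin{equation}\label{linear}
\chi(Z_-,E_1)=\sum_{\rk E_{-1}=1}\chi(Z,E_{-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
Let $d=2$, so that $c \geq 4$. Recall that $E_1$ is symplectic. In
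particular, its rank is even and $c_1(E_1)=0$.

Assume first that the action on $F$ is trivial. Then $F$ is a flag
variety, that is, $\PP^2$ or $\PP^1 \times \PP^1$. By the
Riemann--Roch formula, \eqref{linear} says that
$c_2(E_1)=\rk E_1$. The inequality \eqref{volume} becomes
$$
\rk E_1<\frac{c_1(F)^2-c_2(F)}{4} \leq \frac{3}{2}.
$$
Hence $E_1=0$ and $c=4$.

Assume now that the action is not trivial. The fixed components are
the source, the sink, and some number $s$ of points at which $T_F$ has
weights $1$ and $-1$. The source and the sink are points or smooth
rational curves. If the sink is a curve, denote its self-intersection
in $F$ by $m$; by Lemma~\ref{nef}, $m \geq 0$. The right-hand side of
\eqref{linear} equals $s$ if the sink is a point, and $s+m+1$ if it is
a curve.

Suppose that the source is a point. The localization formula for
$\int_F1=0$ gives $s=2$ in the first case, and $s+m=1$ in the second.
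The left-hand side of \eqref{linear} equals $c$, so that in both cases
$c=2$, a contradiction. Therefore the source is a curve, and the
left-hand side of \eqref{linear} equals $c-2$.

In \eqref{volume}, the source contributes $1/2$, and each of the $s$
intermediate points contributes $-1/3$. The sink contributes $1/9$ if
it is a point, and $-1/6-2m/9$ if it is a curve. If it is a point,
then $s=c-2 \geq 2$, and the sum is negative. So the sink is a curve,
and
$$
s+m+1=c-2 \geq 2, \qquad \frac{1}{3}-\frac{s}{3}-\frac{2m}{9}>0.
$$
The only solution is $s=0$, $m=1$, $c=4$. Then $F$ is a rational
surface with $b_2=2$, and by the localization formula the source has
self-intersection $-1$. Thus $F=\FF_1$.

The first two surfaces occur as zero sections of their cotangent
bundles, and the third one occurs in Section 2.
\end{proof}

\end{document}
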